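\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,times}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\delta}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\tO}{\tilde O}

\begin{document}
\title{Total weighted completion time with release dates:\\ The exponent of approximation schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider non-preemptive scheduling of jobs with release dates on uniformly related machines, with the total weighted completion time as the objective. Epstein and Levin gave an efficient polynomial time approximation scheme whose running time is doubly exponential in a power of $1/\eps$. We give a deterministic scheme with running time $2^{\tO(1/\eps^2)}+|I|^{O(1)}$. For $\kappa$ distinct speeds the exponent is $\tO(\min\{\kappa,1/\eps\}/\eps)$, so it is $\tO(1/\eps)$ for identical machines. None of these exponents can be improved by a power of $1/\eps$, even for unit weights, unless 3SAT with $N$ clauses can be solved in time $2^{O(N^{1-\zeta})}$ for some $\zeta>0$.
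\end{abstract}

\section{Introduction}
An input $I$ of our problem consists of $n$ jobs and $m$ machines. Job $j$ has a size $p_j>0$, a weight $w_j>0$ and a release date $r_j\ge0$. On a machine of speed $s$ its processing time is $p_j/s$. A schedule gives each job a machine and an interval $[S_j,C_j)$ of that length, such that $S_j\ge r_j$ and the intervals on each machine are disjoint. Its cost is $\sum_jw_jC_j$, and $\opt$ denotes the minimum cost.

An approximation scheme receives $\eps>0$ and returns a schedule of cost at most $(1+\eps)\opt$. It is a PTAS if it runs in polynomial time for each fixed $\eps$. It is an EPTAS if it runs in time $f(1/\eps)|I|^{O(1)}$, where $|I|$ is the encoding length. Our subject is the growth of $f$. The notation $\tO$ hides factors that are polylogarithmic in the inverse of the accuracy parameter.

The problem is strongly NP-hard already for one machine and unit weights \cite{LRB}. Skutella and Woeginger \cite{SW} gave a scheme for identical machines without release dates. With release dates, Afrati et al.\ \cite{Af} obtained a PTAS for identical machines, and Chekuri and Khanna \cite{CK} obtained one for related machines. The closest work to ours is the EPTAS of Epstein and Levin \cite{EL,EL25}. It solves mixed-integer programs in which the number of integer variables is exponential in a power of $1/\eps$, so its bound on $f$ is doubly exponential. We know of no faster EPTAS for this problem.

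More is known for load balancing. The makespan can be approximated with $f=2^{\tO(1/\eps)}$ on both identical and related machines \cite{JKV}, and the Exponential Time Hypothesis (ETH) excludes a smaller power of $1/\eps$ \cite{CJZ}. For the sum of squared loads on identical machines, Chen, Tao and Verschae \cite{CTV} proved that the corresponding power is $1/2$. Their lower bound applies to our objective by taking $w_j=p_j$. We show that with release dates the power is $1$ on identical machines and $2$ on related machines, and we determine it in between.

\begin{theorem}\label{upper}
There is a deterministic approximation scheme that, on inputs with $\kappa$ distinct speeds, runs in time
\[2^{\tO(\min\{\kappa,1/\eps\}/\eps)}+|I|^{O(1)}.\]
\end{theorem}

\begin{theorem}\label{lower}
Fix $0\le\alpha\le1$ and $\beta>0$. Suppose that there is an approximation scheme with running time $2^{O((1/\eps)^\beta)}|I|^{O(1)}$ for inputs with unit weights and at most $(1/\eps)^\alpha$ distinct speeds. Then for every $\zeta>0$, 3SAT with $N$ clauses can be solved in time $2^{O(N^{\beta/(1+\alpha)+\zeta})}$.
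\end{theorem}

Thus the power $1+\alpha$ given by Theorem~\ref{upper} is optimal unless 3SAT has a $2^{O(N^{1-\zeta})}$ algorithm for some $\zeta>0$. ETH excludes such an algorithm \cite{IPZ}. Chen et al.\ \cite{CHL} report recent preprints that claim to refute ETH, which we have not examined. Theorem~\ref{lower} is an unconditional reduction, and the optimality statement needs only the weaker assumption that no polynomial saving in the exponent is possible for 3SAT. We do not determine the lower order factors in the exponent, and our lower bound does not cover inputs without release dates.

\paragraph{Paper outline.}
Section~\ref{sec:up} proves Theorem~\ref{upper}. A constant factor approximation confines each job to a window of time, which removes the need to round or group sizes, weights or densities. We then record only what the jobs require from the machines. For a speed with few machines, it suffices to record, in each short interval, polylogarithmically many moments of the starting times and of the completion times. If the two lists agree, then the jobs fit after small shifts. The other speeds are handled by linear programs. These programs communicate through short descriptions of their loads, in the spirit of Arora's portals \cite{Ar}, and a dynamic program combines them. We use the shifting technique \cite{HM}, and we take from \cite{EL} the ideas of shifting by increasing weights and of freeing one fast machine to absorb the rounding errors of slow ones.

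Section~\ref{sec:low} proves Theorem~\ref{lower}. Each machine represents a vertex of a graph, and each vertex has a row and a column. Job sizes force the jobs of one machine to agree on the column. As in \cite{CTV}, this uses progression-free sets. Release dates force them to agree on the row, which is encoded by the speed. There can be nearly $1/\eps$ columns and nearly $1/\eps$ rows.

\section{A faster EPTAS with release dates}\label{sec:up}
Let $\del$ be a sufficiently small negative power of two. We find a schedule of cost $(1+\tO(\del))\opt$, so a choice $\del=\eps/\mathrm{polylog}(1/\eps)$ will suffice. In this section, polynomial time means polynomial in $|I|$ and $1/\del$.

\subsection{Rounding steps and a reference schedule}
Keep only the $\min\{m,n\}$ fastest machines and round their speeds down to powers of $1+\del$. The optimum grows by a factor of at most $1+\del$. The machines now form \emph{classes} $k=1,\dots,\kappa$, where class $k$ has $m_k$ machines of speed $s_k$, and $s_1>s_2>\cdots$.

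Compute a schedule of cost $O(\opt)$ in polynomial time; this is possible even for unrelated machines \cite{HSSW}. We call it the \emph{reference schedule} and denote its completion times by $T_j$. The next lemma will be used whenever schedules are merged.

\begin{lemma}\label{merge}
Consider jobs with keys $D_j$ on one machine, and a subset $A$ of them that has a feasible schedule with completion times $D_j$. Run all the jobs in order of their keys, as early as possible. Then $j$ completes by time $D_j+\rho+V$, where $\rho$ is the largest release date and $V$ is the total processing time of the jobs outside $A$ with keys at most $D_j$.
\end{lemma}
\begin{proof}
Let $j'$ be the last job, up to and including $j$, that starts at its release date. There is no idle time between $j'$ and $j$. If $j'\in A$, then the jobs of $A$ from $j'$ to $j$ take time at most $D_j-r_{j'}$. Otherwise $r_{j'}\le\rho$, and those jobs take time at most $D_j$.
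\end{proof}

\begin{claim}
Replacing every $r_j$ by $\max\{r_j,\del^3T_j\}$ increases the optimum by a factor of $1+O(\del)$.
\end{claim}
\begin{proof}
In an optimal schedule, let $A$ consist of the jobs with $C_j\ge\del^2T_j$. Give them keys $C_j$, and give the other jobs keys $\del T_j$. A job outside $A$ with key at most $D$ completed before $\del D$. By Lemma~\ref{merge}, every job can complete by $(1+2\del)D_j$. Now delay each job by $\del D_j\ge\del^3T_j$. This is feasible, since the delays are non-decreasing along each machine. The cost is at most $(1+3\del)(\opt+\del\sum_jw_jT_j)$.
\end{proof}

From now on, $\del^3T_j\le r_j\le T_j$. A \emph{partial schedule} schedules some jobs and \emph{rejects} the rest. Its cost includes a penalty $w_jT_j/\del$ for every rejected job $j$.

\begin{claim}\label{reject}
A partial schedule can be converted in polynomial time into a schedule with $C_j\le2T_j/\del$ for all $j$, increasing the cost by a factor of at most $1+2\del$.
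\end{claim}
\begin{proof}
First reject every job with $C_j>T_j/\del$. Put each rejected job on its machine in the reference schedule, with key $T_j/\del$. Apply Lemma~\ref{merge}, where $A$ is the set of scheduled jobs. Both $\rho$ and $V$ are at most $\del D_j$.
\end{proof}

\subsection{Applying the shifting technique on time}
For real $x$, let $t_x=(1+\del^2)^x$. For integer $x$, \emph{step} $x$ is the interval $[t_x,t_{x+1})$. Let $G=1/(2\del)$. \emph{Cell} $c$ consists of the steps $cG,\dots,(c+1)G-1$. It starts at time $\theta_c=t_{cG}$ and has length at most $\del\theta_c$. Let $R$ be the least power of $t_G$ that is at least $\del^{-5}$. \emph{Phase} $\tau$ is the interval $[R^\tau,R^{\tau+1})$, and $\tau_j$ is the phase that contains $T_j$.

A set of jobs is \emph{bounded} if its values $\tau_j$ lie in $1/\del$ consecutive phases. For such a set, let $\Theta=\sum_jw_jT_j$, and let $\opt'$ be its optimal cost. We reduce the problem to bounded sets. A related decomposition, based on completion times in a linear program, appears in \cite{SY}.

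\begin{lemma}\label{shift}
Suppose that for every bounded set, with arbitrary weights, we can find a partial schedule of cost at most $\opt'+\tO(\del)(\opt'+\Theta)$. Then $n/\del$ calls to this procedure, and polynomial additional time, give a schedule of cost $(1+\tO(\del))\opt$.
\end{lemma}
\begin{proof}
Try all $1/\del$ partitions of the phases into ranges of $1/\del$ consecutive phases. Multiply $w_j$ by $5$ if $\tau_j$ is the first or last phase of its range. For some partition this increases the optimum by a factor of at most $1+8\del$. Solve the job set of each range separately, and apply Claim~\ref{reject}. The total cost under the modified weights is $(1+\tO(\del))\opt$. The schedule of a range $[u,u')$ lies in $[\del^3u,2u'/\del]$.

Merge these schedules, using completion times as keys. For a job $j$ of the range $[u,u')$, apply Lemma~\ref{merge} with the jobs of that range as $A$. If $w_j$ was not modified, then $\del^{-2}u\le C_j<\del^3u'$. Only earlier ranges contribute, and $\rho+V\le4u/\del\le4\del C_j$. For any other job, $\rho\le C_j$, and each of the two neighboring ranges contributes at most $C_j$ to $V$. So do all the remaining ranges together. Such a job completes by time $5C_j$, which its modified weight pays for.
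\end{proof}

We now fix a bounded set, and scale time so that $1\le\tau_j\le1/\del$. The \emph{horizon} consists of the phases $0,\dots,1/\del+1$. It has $H=\tO(\del^{-3})\le\del^{-4}$ steps and $\tO(\del^{-2})$ cells. The \emph{window} of job $j$ is $[r_j,R^{\tau_j+2})$. It lies in the phases $\tau_j-1,\tau_j,\tau_j+1$, and it extends beyond $T_j/\del^5$.

\subsection{A representation of schedules by moments}
An \emph{arc} is a pair of integers $(a,b)$ with $0\le a<H$ and $a+G\le b\le2H$. It starts in the cell of step $a$ and ends in the cell of step $b$, which is a later cell. Let $d=21\log_2(1/\del)$.

\begin{definition}
A multiset of arcs is \emph{$\mu$-balanced} if at most $\mu$ arcs start in cell $0$, and every other cell $c$ of the horizon satisfies
\begin{equation}\label{mom}
\sum_{(a,b)\text{ starts in }c}(a-cG)^l=\sum_{(a,b)\text{ ends in }c}(b-cG)^l\qquad\text{for }l=0,1,\dots,d^2.
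\end{equation}
\end{definition}

We will show that such arcs fit on $\mu$ machines after small shifts. The shifts are random, with density $f(x)=1/(\pi\sigma\cosh(x/\sigma))$, where $\sigma=200G$. The next lemma follows the expansion method of Roos \cite{Ro}; see \cite{DKT} for its use in matching moments. We include a proof of the form that we need.

\begin{lemma}\label{tv}
Let $a_1,\dots,a_k,b_1,\dots,b_k\in[0,G)$ satisfy $\sum_ia_i^l=\sum_ib_i^l$ for $l=1,\dots,d^2$. Let $\xi_1,\dots,\xi_k$ be independent with density $f$. The total variation distance between the random multisets $\{a_i+\xi_i\}$ and $\{b_i+\xi_i\}$ is at most $(k+1)2^{-d}$.
\end{lemma}
\begin{proof}
For real $x$ and complex $|z|\le2G$, the ratio
\[\frac{f(x-z)}{f(x)}=\frac1{\cosh(z/\sigma)-\tanh(x/\sigma)\sinh(z/\sigma)}\]
is within $1/20$ of $1$. By Cauchy's estimate, it equals $1+\sum_{l\ge1}g_l(x)z^l$ with $|g_l(x)|\le(2G)^{-l}/20$. Every translate of $f$ has integral $1$, so $\int fg_l=0$. Hence for $0\le a<G$, the function $f_a=f\cdot(1+\sum_{l=1}^dg_la^l)$ is a density within $L^1$ distance $2^{-d}$ of $f(\cdot-a)$. Replacing all the translates by these densities changes the total variation distance by at most $k2^{-d}$.

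The mean $\bar f=\frac1k\sum_if_{a_i}$ is the same for both lists. Let $\mathcal V$ be the space of bounded functions with mean zero under $\bar f$. The function $h_a=f_a/\bar f-1$ is a polynomial in $a$ of degree at most $d$, with coefficients in $\mathcal V$, and $|h_a|\le1/6$.

We work in the symmetric algebra of $\mathcal V$. For $r\le k$, let the linear map $U$ send a formal product $u_1\cdots u_r$ to the average of $\prod_iu_i(X_{\iota(i)})$ over all injections $\iota:\{1,\dots,r\}\to\{1,\dots,k\}$. List the first random multiset in a random order. Its density with respect to $\bar f^{\otimes k}$ is $\sum_{r=0}^kU(e_r)$, where $e_r$ is the $r$-th elementary symmetric polynomial in $h_{a_1},\dots,h_{a_k}$. Put $P_s=\sum_ih_{a_i}^s$. Since $P_1=0$,
\begin{equation}\label{newton}
\sum_re_ry^r=\exp\Big(\sum_{s\ge2}(-1)^{s-1}P_sy^s/s\Big).
\end{equation}
For $s\le d$, the element $P_s$ is determined by the first $d^2$ moments. Thus $e_0,\dots,e_d$ are the same for both lists.

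Now let $d<r\le k$. Equation (\ref{newton}) expresses $e_r$ as a linear combination of products of $r$ functions $h_{a_i}$, with repetitions. Taking $y=\frac12\sqrt{r/k}$, the absolute values of the coefficients sum to at most
\[y^{-r}\exp\Big(k\sum_{s\ge2}y^s/s\Big)\le y^{-r}e^{ky^2}\le3^r(k/r)^{r/2}.\]
The image of one product under $U$ is an average of $\binom kr$ functions, one for each image set of $\iota$. They are bounded by $6^{-r}$ and are orthogonal in $L^2(\bar f^{\otimes k})$. Their average has norm at most $6^{-r}\binom kr^{-1/2}\le6^{-r}(r/k)^{r/2}$. Therefore $\|U(e_r)\|_1\le2^{-r}$, for either list. Summing over $r>d$ bounds the remaining total variation distance by $2^{-d}$.
\end{proof}

\begin{lemma}\label{chains}
Let $\mu\le\del^{-6}$. Given a $\mu$-balanced multiset, we can find deterministically, in time $2^{\tO(1/\del)}$, an integer interval $[x,y)$ for each arc $(a,b)$, such that
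\[a\le x\le a+2\sigma d,\qquad(1-2\del)(b-a)\le y-x\le b-a,\]
and no point is in more than $\mu$ intervals.
\end{lemma}
\begin{proof}
We first prove that such intervals exist with $y-x=b-a$. Call an arc \emph{open} after cell $c$ if it starts by cell $c$ and ends later. By (\ref{mom}) with $l=0$, at most $\mu$ arcs are open after each cell. In particular, there are at most $\mu H$ arcs.

Give the arcs starting in cell $0$ independent shifts with density $f$. Process the other cells of the horizon in order. At cell $c$, let $Y$ be the multiset of shifted ends of the arcs that end in $c$. Draw the shifts of the arcs that start in $c$ from the product distribution, conditioned on their shifted starts forming the multiset $Y$. Each of these arcs then continues a different earlier arc. So the shifted arcs form at most $\mu$ chains of consecutive intervals.

Suppose that the open arcs had independent shifts with density $f$ before cell $c$. Then $Y$ is independent of the shifts of the arcs that remain open. By Lemma~\ref{tv}, the shifts of the arcs open after $c$ are within distance $(\mu+1)2^{-d}$ of the product distribution. Applying the same random transition to two distributions cannot increase their distance. By induction, the distance never exceeds $H(\mu+1)2^{-d}$.

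A shift with density $f$ exceeds $\sigma d$ in absolute value with probability at most $2e^{-d}$. Hence the probability that any of our shifts does so is at most $4\mu^2H^22^{-d}\le4\del<1$. Take an outcome in which none does. Add $\sigma d$ to every shift and round it down. Equal endpoints remain equal, which proves existence.

To find the intervals, we shorten them. For an arc $(a,b)$, let $u$ be the largest power of two not exceeding $\max\{1,\del(b-a)\}$, and let $v=\lfloor(b-a)/u\rfloor\le2/\del$. Call $(u,v)$ its type. If the arc starts at $x$, let $y=u(\lfloor x/u\rfloor+v)$. This satisfies the required bounds on $y-x$, and a feasible choice of starting points still exists. By exchanging arcs, we may assume that arcs of one type start in the order of their values $a$.

Now sweep over the steps by dynamic programming. A state records the number of started arcs of each type, and the number of running arcs with each value of $y$. There are $\tO(1/\del)$ types. For each $u$, only $O(1/\del)$ values of $y$ are possible at a given step. Every counter is at most $\mu H$, so there are $2^{\tO(1/\del)}$ states.
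\end{proof}

\subsection{Fractional schedules and their rounding}
Let $\hat s$ be the speed of the $(1/\del)$-th fastest machine, or $0$ if there are fewer machines. Class $k$ is \emph{slow} if $s_k\le\del^7\hat s$. It is \emph{common} if it is slow or $m_k\ge\del^{-6}$, and otherwise it is \emph{rare}. The rare classes are among the first $\Lambda=\lceil\log_{1+\del}\del^{-8}\rceil=\tO(1/\del)$ classes. They contain at most $\del^{-8}$ machines.

A \emph{block} of a rare class is an arc $(a,b)$ with an integer $0\le e\le4/\del$. If it starts in cell $c$, then its \emph{room} is $e\del^2\theta_c$; this is time reserved for short jobs. An \emph{empty} block must have $b-a\le4/\del$ and room at most $t_b-t_a$. Job $j$ has the following options, where $\ell=p_j/s_k$ for the class $k$ in question.
\begin{itemize}
\item Rejection, at cost $w_jT_j/\del$.
\item A \emph{short option}: a class $k$ and a cell $c$ inside the window, with $\ell\le\del\theta_c$. If $k$ is common, the option also names a step of $c$. The cost is $w_j\theta_c$.
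\item A \emph{long option}: a common class $k$ and an interval $[t_a,t_b)$ of steps inside the window, of length at least $\ell$. The cost is $w_jt_b$.
\item A block of a rare class $k$, with $[t_a,t_b)$ inside the window and room at most $t_b-t_a-\ell$. The cost is $w_jt_b$.
\end{itemize}
On a common class, a long option puts \emph{load} $1$ on each of its steps, and a short option puts load $\ell/(t_{x+1}-t_x)$ on its step $x$. On a rare class, a short option puts \emph{demand} $\ell$ on its cell.

\begin{definition}
A \emph{fractional schedule} gives each job either one block or a probability distribution over its other options. It may also contain empty blocks. Costs, loads and demands are taken in expectation, and the following must hold.
\begin{enumerate}
\item[(i)] On a common class $k$, every step has load at most $(1+\del)m_k$.
\item[(ii)] The blocks of a rare class $k$ are $m_k$-balanced.
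\item[(iii)] On a rare class, the demand of a cell is at most the total room of the blocks starting in it.
\end{enumerate}
\end{definition}

We round with a standard variant of the Beck--Fiala argument \cite{BF}. Rounding of this kind was used to control the loads of time intervals in \cite{BK}.

\begin{lemma}\label{bf}
Let $z$ assign jobs fractionally to options, and let $A$ be a non-negative matrix with column sums at most $t$. In polynomial time we can find an integral assignment $z'$, supported on the support of $z$ and of no larger cost, such that $Az'\le Az+t\mathbf 1$.
\end{lemma}
\begin{proof}
Start with the constraints $Az'\le Az$. Repeatedly move to a vertex of minimum cost and fix its integral variables. Suppose that $F>0$ variables, belonging to $J$ jobs, are fractional, and that $K$ rows remain. Then $2J\le F\le J+K$. The sum of $A_{iv}(1-z'_v)$ over the remaining rows $i$ and the fractional variables $v$ is at most $t(F-J)\le tK$. So some row can grow by at most $t$, however we continue. Drop this row and repeat.
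\end{proof}

\begin{theorem}\label{round}
A fractional schedule of cost $Z$ can be converted into a partial schedule of cost $(1+\tO(\del))Z$ in time $2^{\tO(1/\del)}|I|^{O(1)}$.
\end{theorem}
\begin{proof}
We place the jobs in \emph{slots}, which are disjoint intervals $[t_x,t_y)$ on each machine.

Consider a rare class. Split the short jobs of each cell among the blocks starting there, in proportion to their room. Apply Lemma~\ref{chains}, and assign the resulting intervals to the $m_k$ machines by interval coloring. Each block becomes a slot. It is delayed by a factor of at most $t_{2\sigma d}=1+\tO(\del)$. Also, $z=\ln(t_b/t_a)=O(\log(1/\del))$, and
\[t_y-t_x\ge t_a(e^{(1-2\del)z}-1)\ge(1-2\del(1+z))(t_b-t_a).\]
Thus every slot $[t_x,t_y)$ has the following properties.
\begin{enumerate}
\item[(a)] Its jobs are released by $t_x$, and their total fractional processing time is at most $(1+\tO(\del))(t_y-t_x)$.
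\item[(b)] Each short job takes time at most $\del t_x$, and their fractions together take at most $4\del t_x$. There is at most one other job.
\item[(c)] Up to a factor of $1+\tO(\del)$, a short job is charged at least $w_jt_x$, and the other job at least $w_jt_y$.
\end{enumerate}

For every rare machine and every dyadic interval $J$ of at most $\del^{-2}$ integers, introduce a row. It measures the processing time of the short jobs in slots with $x\in J$, divided by $3\del t_{\min J}$. Its entries are at most $1$. Also introduce a row for every load in (i), multiplied by $\del^4$. The column sums are $O(\log(1/\del))$. Apply Lemma~\ref{bf}.

Any interval $[x,x']$ splits into $O(\log(1/\del))$ dyadic intervals and a sequence of dyadic intervals of length $\del^{-2}$. The values $t_{\min J}$ along this sequence grow geometrically. So on each rare machine, rounding adds at most $\tO(\del)t_{x'}$ processing time to the slots whose first steps are in $[x,x']$.

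Process the slots in order, starting each no earlier than its left end, with its short jobs first. Fix a slot $[t_x,t_y)$, and sum (a) from the last slot that started on time. By (b) and the bound on the rounding, its short jobs complete by $(1+\tO(\del))t_x$. Its other job completes by $(1+\tO(\del))t_y$. By (c), the cost of each job grows by a factor of $1+\tO(\del)$.

Next consider a common class $k$. Its rounded loads are at most $m_k+\lfloor\del m_k\rfloor+\del^{-5}$. Temporarily give it this many machines. Assign the long options by interval coloring. Let each of them be a slot, and let each free step of each machine be a slot. Spread the short jobs of each step evenly over the free slots of that step. Properties (a)--(c) hold. Round again with the dyadic rows of these machines, and schedule as before.

It remains to remove the extra machines. By Lemma~\ref{merge}, merging the schedules of two machines on the faster one at most triples their cost. If $m_k\ge\del^{-6}$, then class $k$ has $e\le2\del m_k$ extra machines. Merge its $2e$ cheapest machines in pairs. This increases the cost by a factor of $1+O(\del)$.

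Every other common class is slow and has at most $2\del^{-5}$ extra machines. The speeds of all these extra machines sum to at most $4\del\hat s$. If there are any, merge the two cheapest among the $1/\del$ fastest machines. This costs a factor of $1+O(\del)$ and frees a machine of speed at least $\hat s$. Run the jobs of the extra machines on it, in order of their completion times. Those that completed by time $t$ are released by $t$ and now take time at most $4\del t$. So they complete by $(1+4\del)t$.
\end{proof}

\subsection{A dynamic program for bounded inputs}
Let $\kappa'=\min\{\kappa,\Lambda\}$. We search for a cheap fractional schedule in time $2^{\tO(\kappa'/\del)}|I|^{O(1)}$. The jobs are divided into regions according to time and speed. Regions of slower machines last longer, and describe their loads more coarsely.

\paragraph{Regions.}
For $i\ge0$, \emph{band} $i$ consists of the classes $i\Lambda+1,\dots,(i+1)\Lambda$. All rare classes are in band $0$. Let $i_j$ be the band of the slowest class with $p_j/s_k\le T_j/\del$. On the bands up to $i_j-2$, job $j$ takes time at most $\del^7T_j\le\del r_j$. So it has short options on these bands in every cell of its window.

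Let $h^*=\log_2(1/\del)$, $\beta_0=0$ and $\beta_{h^*+1}=\infty$. A \emph{layout} specifies an integer $\beta_h\in[2^h,2^{h+1})$ for each $1\le h\le h^*$, and a residue modulo $2^h$ for each $0\le h<h^*$. For $h<h^*$, cut the horizon before every phase with that residue. The resulting parts are the \emph{runs} of level $h$. Level $h^*$ has one run, the whole horizon.

A \emph{region} is a level $h$ together with one of its runs. Its members are the jobs with $\beta_h\le i_j<\beta_{h+1}$ and $\tau_j$ in the run. Its \emph{territory} consists of the pairs $(i,\tau)$ such that $\beta_h-1\le i<\beta_{h+1}$ and $\tau$ is a phase of the horizon at distance at most one from the run. A pair is \emph{shared} if it is in at least two territories. Every pair in a territory of level $0$ is shared, and only these territories include band $0$. There are $O(1/\del)$ regions. If $\kappa\le2\Lambda$, we use only level $0$.

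\begin{claim}\label{layout}
A shared pair has $i+1\le2/\del$. A territory of level $h$ contains $O(2^h)$ shared pairs, all with $i+1\ge2^h$. In a uniformly random layout, $(i,\tau)$ is shared with probability $O(1/(i+1))$.
\end{claim}
\begin{proof}
A pair is shared only if $i+1=\beta_h$ for some $h$, or if $\tau$ is next to a cut of a level $h<h^*$ whose territories include band $i$. This gives the first two statements. The first event has probability at most $2/(i+1)$. Given the values $\beta_h$, the second event involves at most two levels, both with $i<2^{h+2}$. For each of them it has probability at most $2/2^h$.
\end{proof}

\paragraph{Pools.}
A member of a region may be rejected, or may use options inside its territory. It reaches faster machines through pools. For each region $g$ of level $h\ge1$ and each cell $c$ in the phases of its territory, we guess a volume
\[V_{g,c}=z\,\del^{12}m_ks_k\theta_c,\qquad\text{with integers }0\le z\le\del^{-15}\text{ and }1\le k\le\del^{-3}.\]
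A member whose window contains $c$ may assign a fraction to this pool, at the cost of a short option in $c$. The total size assigned to the pool must be at most $V_{g,c}$.

The pool is represented by a \emph{proxy} job of size $V_{g,c}$, weight zero and window $c$. The proxy is a member of the region of level $h-1$ whose run contains $c$. Regardless of its size, it has the short options in $c$ on the bands up to $\beta_h-2$ of that territory. It may also use the pool of that region, if $h\ge2$. It has no other options.

\paragraph{Groups and ports.}
A job of level $0$ is \emph{heavy} if $w_jT_j\ge\del^{13}\Theta$. Only heavy jobs may take blocks. For each rare class $k$ and cell $c$, we add $m_k$ \emph{spacers} to the region of level $0$ whose run contains $c$. A spacer either does nothing or takes an empty block of class $k$ starting in $c$. Each heavy job and each spacer is a \emph{group} by itself. The remaining members of a region form one group. A group has the territory of its region, and there are at most $\del^{-14}$ groups.

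A group makes a \emph{declaration} at every \emph{port} in its territory. There are two kinds of ports.
\begin{itemize}
\item Each rare class has a port for each cell $c$. The group declares its contributions to both sides of (\ref{mom}), and the value $e$ of its block if this block starts in $c$. It also declares an integer $z\ge0$ such that its demand is at most $z\del^{18}\theta_c$.
\item Let $(i,\tau)$ be shared. Split phase $\tau$ into pieces of $n_i=(i+1)/(64\del)$ steps, the last one possibly shorter. Each common class $k$ of band $i$ has a port for each piece. If the piece starts at step $x_0$, the group declares integers $z_0,\dots,z_{d-1}$ such that its load at every step $x$ of the piece is at most
\begin{equation}\label{poly}
\del^{18}m_k\sum_{l<d}z_l\big((x-x_0)/n_i\big)^l.
\end{equation}
\end{itemize}
All declared integers are at most $\del^{-d^2}$ in absolute value. A pair that is not shared is used by only one group, and this group must satisfy (i) there by itself.

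The \emph{price} of the declarations of a group is the minimum cost of an assignment of its members that obeys them and the rules above. It is computed by a linear program, and by trying every block in the case of a heavy job or a spacer. Declarations for all the groups are \emph{consistent} if their sums satisfy the conditions (i)--(iii) at every port.

\begin{lemma}\label{dp}
Consistent declarations of minimum total price, over all layouts and pool volumes, can be found in time $2^{\tO(\kappa'/\del)}|I|^{O(1)}$. They give a fractional schedule whose cost is this price.
\end{lemma}
\begin{proof}
There are $2^{\tO(1)}$ layouts. Pools exist only if $\kappa>2\Lambda$, and then there are $2^{\tO(\del^{-2})}$ choices of their volumes. Fix both choices. By Claim~\ref{layout}, a territory of level $h$ has
\[O(2^h)\cdot\kappa'\cdot\tO\big(1/(\del2^h)\big)=\tO(\kappa'/\del)\]
ports. A sum of declarations at one port takes $\tO(1)$ bits.

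Process the groups in order of the first phases of their runs. A state holds the sums at the ports that belong both to a processed group and to an unprocessed group. When the last group of a port is processed, check its conditions and forget the port. Suppose that the current run starts at phase $\tau$. Every stored port lies in a phase at least $\tau-1$. So it belongs to a region whose run starts by $\tau$ and ends no earlier than $\tau-2$. Each level has at most three such regions. Hence there are $2^{\tO(\kappa'/\del)}$ states and transitions, and a shortest path gives the minimum price.

To obtain the fractional schedule, eliminate the pools in increasing order of level. When a pool is reached, its proxy uses only short options. Distribute every fraction in the pool in the same way as the proxy, and delete the proxy. No load or demand increases, and the cost is unchanged. A job $j$ receives in this way only options on the bands up to $i_j-2$, where they are valid short options.
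\end{proof}

\begin{theorem}\label{exist}
For some layout and pool volumes, there are consistent declarations of total price at most $(1+O(\del))(\opt'+\del\Theta)$.
\end{theorem}
\begin{proof}
Start with an optimal schedule and reject the jobs with $C_j>T_j/\del$. Every remaining job $j$ runs on a band at most $i_j$. Call it \emph{short} if its processing time is at most $\del S_j$, and \emph{long} otherwise. A machine has at most $\del^{-3}$ long jobs, since each has $C_j>(1+\del)S_j$. Reject the long jobs on rare machines that are not heavy. They are of level $0$ and there are at most $\del^{-11}$ of them, so their penalties total at most $\del\Theta$.

\emph{Rare classes.} Cut the time axis of each rare machine as follows. The first cut is at $1/(1+20\del)$. After a cut at $u$, the next cut $u'$ is the earliest time that is at least $(1+\del)u$ and is not interior to a job. All jobs in $[u,u')$ start before $(1+\del)u$. The short ones take total time at most $3\del u$. There is at most one long job, and it ends at $u'$.

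Let $a$ and $b$ be the least integers with $t_a\ge(1+20\del)u$ and $t_b\ge(1+20\del)u'$. Let $c$ be the cell of $a$. Then
\[b-a\ge G,\qquad(1+\del)u\le\theta_c\le2u,\qquad t_b-t_a\ge u'-u+18\del^2u.\]
If $a<H$, create the block $(a,b)$. Its room is the total time of the short jobs, rounded up to a multiple of $\del^2\theta_c$, plus one spare unit $\del^2\theta_c$. The long job takes this block. If there is no long job, then $u'\le(1+\del)^2u$, and a spacer takes it. The short jobs take the short option in cell $c$. The displayed inequalities show that all these options are valid. Their costs are at most $(1+22\del)w_jC_j$. Consecutive blocks of a machine share an endpoint, so (ii) holds.

\emph{Common classes.} Here we smooth the loads by a random delay. Fix a layout and a band $i$. Let $Z_i$ be the closure of the union of the phases $\tau$ such that $(i,\tau)$ or $(i,\tau+1)$ is shared. For a time $t$, let $\bar t$ be the last point of $Z_i$ up to $t$, or $0$ if there is none. Let $\xi$ be the sum of $d$ independent uniform variables on $[0,16n_i/d]$, and define
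\[\phi(t)=(1+20\del)\big(t+(t_\xi-1)\bar t\,\big).\]
If $Z_i\neq\emptyset$, then $t_\xi\le e^{\del(i+1)/4}\le e^{1/2}$. So $\phi(t)\le2t$, and $\phi$ stretches every interval by a factor of at least $1+20\del$.

Reserve $[\phi(S_j),\phi(C_j))$ for job $j$, and let $\ell$ be its processing time. A long job takes the long option formed by the steps inside this interval. The length lost at the two ends is at most $4\del^2C_j\le8\del\ell$, so the option is valid. A short job is divided among the steps in proportion to their overlap with $[\phi(S_j),\phi(S_j)+\ell)$. These short options are valid, since their cells start after $S_j$. In both cases the cost is at most $w_j\phi(C_j)$, and the load on a step is at most the fraction of the step reserved for $j$. We average these assignments over $\xi$.

We have $\phi(t)\le(1+20\del)(t+\del(i+1)\bar t\,)$. Moreover, $\bar t\le t/R$ unless $(i,\tau)$ is shared for one of $O(1)$ phases $\tau$ near $t$. By Claim~\ref{layout}, the expectation of $(i+1)\bar t$ over a random layout is $O(t)$. Fix a layout for which the total cost is at most $(1+O(\del))(\opt'+\del\Theta)$.

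\emph{Pools.} Process the regions of positive level in decreasing order of level. For a region $g$ of level $h$ and a cell $c$, consider the fractions of its members that are placed in $c$ on the bands up to $\beta_h-2$. All of them are short. If there are none, let $V_{g,c}=0$. Otherwise, let $k$ maximize $m_ks_k$ among the classes they use. These classes are among the first $\del^{-3}$, so the total size of the fractions is at most $\del^{-3}m_ks_k\theta_c$. Round this size up to a multiple of $\del^{12}m_ks_k\theta_c$ to get $V_{g,c}$.

Move the fractions to the pool and give their places to the proxy. Put the surplus from the rounding at one of these places on class $k$. Over all regions, the surplus adds at most $\del^{10}m_k\theta_c$ processing time to class $k$ in cell $c$. This is at most $\del^8m_k$ load on a step of a common class, and at most $\del^4\theta_c$ demand on a rare class.

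\emph{Declarations.} At a port of a rare class, each group declares its block and rounds its demand up. The surplus and the rounding add at most $2\del^4\theta_c$ in total. They add nothing if no block starts in $c$, and otherwise a spare unit covers them. So (iii) holds. On pairs that are not shared, the load is at most $(1+\del^8)m_k$.

Finally, consider a port of a common class $k$ in a shared pair $(i,\tau)$. In this phase, the load of a job on class $k$ is carried by a single group: its own group, or that of the proxy that finally took its place. Let $L_g(t)$ count the jobs carried by group $g$ that run on class $k$ at time $t$ in the original schedule. Then $\sum_gL_g\le m_k$.

Both phases $\tau-1$ and $\tau$ lie in $Z_i$. So a time $t$ of phase $\tau$ is reserved for $j$ exactly when $t/((1+20\del)t_\xi)\in[S_j,C_j)$. For real $x$, let $\bar L_g(x)$ be the average of $L_g(t/(1+20\del))$ over $t\in[t_x,t_{x+1})$. Apart from the surplus, the load of $g$ on step $x$ is at most
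\[F_g(x)=\mathbb E\,\bar L_g(x-\xi),\qquad\text{and}\qquad\sum_gF_g\le m_k.\]
The function $F_g$ is obtained by $d$ convolutions with a uniform density, and differentiating one convolution gives a difference quotient. Hence $|F_g^{(l)}|\le m_k(d/(8n_i))^l$ for $l\le d$. Take the Taylor polynomial of $F_g$ of degree $d-1$ in the variable $(x-x_0)/n_i$. Its coefficients are at most $e^{d/8}m_k\le\del^{-4}m_k$ in absolute value. Its error on the piece is at most $m_k(d/8)^d/d!\le2^{-d}m_k$.

Round the coefficients up to multiples of $\del^{18}m_k$, and add $\del^{18}m_k$ to the constant term. If the group contains proxies, add a further $\del^8m_k$. This is a valid declaration of the form (\ref{poly}). The declared polynomials sum to at most
\[m_k\big(1+\del^{-14}(d+2)\del^{18}+O(1/\del)\del^8\big)\le(1+\del)m_k.\qedhere\]
\end{proof}

In summary, Lemma~\ref{dp} and Theorem~\ref{exist} give a fractional schedule of cost at most $(1+O(\del))(\opt'+\del\Theta)$. Theorem~\ref{round} converts it into the partial schedule required by Lemma~\ref{shift}. All numbers used by the algorithm are rationals of polynomial length, so the running time is $2^{\tO(\kappa'/\del)}|I|^{O(1)}$. The inequality $xy\le x^2+y^2$ gives the additive form. This proves Theorem~\ref{upper}.

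\section{A lower bound for unit weights}\label{sec:low}
The notation of this section is independent of Section~\ref{sec:up}. Fix a large integer $D$ and let $D'=\lfloor\alpha D^2\rfloor$. Hidden constants may depend on $D$, except in the exponents $O(D)$ and $O(1/D)$. We assume that $N$ is sufficiently large, and we write $[B]=\{0,\dots,B-1\}$.

\subsection{An orientation problem on a grid}
We use Dinur's quasi-linear PCP theorem \cite{Di}, together with the standard reduction of the number of occurrences \cite{PY}. They give a polynomial time map from 3SAT formulas with $N$ clauses to 3SAT formulas with $N\log^{O(1)}N$ clauses, in which every variable occurs $O(1)$ times. Satisfiable formulas are mapped to satisfiable ones. For an unsatisfiable formula, every assignment falsifies a constant fraction of the new clauses. All these constants are absolute.

We turn the new formula into a multigraph with edge weights $a_e$ and vertex targets $b_v$, using a variant of the gadget in \cite{EKS}. An orientation \emph{satisfies} $v$ if the edges directed into $v$ have total weight exactly $b_v$.

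Add two fresh variables to each clause. The original clause is true if and only if they can be set so that exactly three of the five literals are true. For a variable with $k$ occurrences, create a vertex of target $k$ for each of its two literals, and join them by an edge of weight $k$. For a clause $C$, create vertices $C$ and $\bar C$ of targets $3$ and $2$. For each literal $z$ of $C$, add edges $zC$ and $\bar z\bar C$ of weight $1$. We have $\sum_ea_e=\sum_vb_v$.

Call a literal true if the edge of its variable points to it. A literal vertex is satisfied exactly when its other edges all point outwards if it is true, and all point inwards if it is false. So a satisfying assignment gives an orientation that satisfies every vertex. Conversely, if $C$ and its five literal vertices are satisfied, then the clause is true. Since degrees are bounded, for an unsatisfiable formula every orientation fails at a constant fraction of the vertices.

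Let $B$ be the least integer such that the vertices can be placed at distinct points of the grid $[B]^{D'}\times[B^D]^D$, and place them arbitrarily. We route the edges as in a Bene\v{s} network \cite{Be}.

\begin{claim}
Every permutation of a product of $r$ finite sets is a composition of $2r-1$ permutations, each of which changes only one coordinate. They can be found in polynomial time.
\end{claim}
\begin{proof}
Write the product as $X\times Y$, where $X$ is the first factor. For every point, join its $Y$-coordinate to that of its image. This gives an $|X|$-regular bipartite multigraph. Split it into perfect matchings indexed by $X$. First change the $X$-coordinate of each point to the index of its matching. Then correct the $Y$-coordinate recursively, and finally correct the $X$-coordinate.
\end{proof}

Partition the edges into $O(1)$ matchings. Regard each matching as a permutation that exchanges the endpoints of its edges, and apply the claim. Replace each edge by the path that one of its endpoints follows. The edges of this path have the weight of the original edge, and its new inner vertices have this weight as their target. An inner vertex is labeled by its matching and its index on the path, and original vertices have label $0$. Use the label as one more coordinate.

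Every vertex $v$ now has a \emph{row} $x(v)\in[B]^{D'}$ and a \emph{column} $y(v)\in[B^D]^{D+1}$, which together determine it. The endpoints of an edge $e$ agree outside a set $I(e)$, which consists of the label coordinate and one other coordinate. The equality $\sum_ea_e=\sum_vb_v$ still holds. The inner vertices of a path are all satisfied exactly when the path is directed consistently. So for a satisfiable formula all $m$ vertices can be satisfied. For an unsatisfiable one, every orientation fails at $\Omega(m)$ vertices.

Color the edges properly with colors $1,\dots,\chi$, where $\chi$ is an absolute constant. If $v$ misses a color, attach a half-edge $e$ of that color, with $v$ as its only endpoint and $I(e)=\emptyset$. Half-edges are not oriented. For an edge or half-edge $e$, let $y(e)$ be the column of an endpoint with the coordinates in $I(e)$ set to zero.

\subsection{The scheduling instance}
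Let $L=3\chi+2$ and $\nu=1/(100L^2)$.

\paragraph{Machines.}
By the prime number theorem, there is an integer $Q$ with $B\le Q=O(B\log B)$ such that $[Q,(1+\nu)^{1/D^2}Q]$ contains distinct primes $\pi_{i,z}$, for $1\le i\le D'$ and $z\in[B]$. For each vertex $v$, create a machine of speed
\[s_v=\prod_{i=1}^{D'}\big(\pi_{i,x_i(v)}/Q\big)\in[1,1+\nu].\]
There are at most $B^{D'}$ speeds, and the speeds of different rows differ by at least $Q^{-D'}$. For an edge $e$ at $v$, let $\mu(v,e)=\pi_{i,x_i(v)}$ if $I(e)$ contains the row coordinate $i$, and $\mu(v,e)=Q$ if it contains no row coordinate. The ratio $\mu(v,e)/s_v$ is the same for both endpoints of $e$.

\paragraph{Columns.}
We encode columns following Behrend \cite{Bh}. Let $A=LQ^{D+1}$, $M=Q^{D^2+4D+2}$ and $\omega=1/(QM)$. Define
\[\psi(y)=\omega\Big(M+\sum_{i=0}^D\big(y_iA^i+y_i^2A^{D+1}\big)\Big),\qquad\text{so that }1\le Q\psi(y)\le1+\nu.\]

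\begin{claim}\label{behrend}
Let $q_l$ be positive integers with sum $q\le LQ$. If columns $y^l$ and $y$ satisfy $\sum_lq_l\psi(y^l)=q\psi(y)$, then $y^l=y$ for all $l$.
\end{claim}
\begin{proof}
The terms with $M$ cancel, and there are no carries in the digits $0,\dots,D$ in base $A$. So $\sum_lq_ly^l=qy$ and $\sum_lq_l\|y^l\|^2=q\|y\|^2$. It follows that $\sum_lq_l\|y^l-y\|^2=0$.
\end{proof}

\paragraph{Regular jobs.}
For each vertex $v$, define $u_0(v),\dots,u_L(v)$ as follows, where $e$ is its edge of color $c$:
\begin{align*}
u_{3c}&=3cQ\psi(y(v))&&(0\le c\le\chi),\\
u_{3c-2}&=(3c-2)\mu(v,e)\psi(y(e)),\qquad u_{3c-1}=u_{3c-2}+Q\psi(y(e))&&(1\le c\le\chi),\\
u_{L-1}&=L-1,\qquad u_L=Ls_v.
\end{align*}
We have $k\le u_k\le k+3L\nu$. For $k=1,\dots,L$, create a job $(v,k)$ in \emph{layer} $k$. Its \emph{nominal size} is $u_k-u_{k-1}$, and its \emph{nominal start} is $u_{k-1}/s_v$. Its release date is $\max\{0,u_{k-1}/s_v-\omega\}$.

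For an edge $e=vv'$ of color $c$, the two jobs $(v,3c-1)$ and $(v',3c-1)$ have the same nominal size and the same nominal start. We call them the jobs of $e$, and we \emph{mark} one of them. The machine that receives the marked job will be the head of $e$.

The actual sizes contain small tags. Let $\lambda(v,e)$ encode $I(e)$ and the coordinates of $v$ in $I(e)$. Let $\lambda(e)$ encode the set of values $\lambda(v,e)$ over the endpoints of $e$. Both can be taken to be non-negative integers below $Q^{5D}$. A \emph{tag} has signed digits $z_0,\dots,z_{2\chi}$, which are zero except as follows. Again $e$ is the edge of color $c$ at $v$.
\begin{center}
\begin{tabular}{ll}
job & digits\\\hline
$(v,3c-2)$ & $z_{2c-1}=\lambda(v,e)$\\
$(v,3c-1)$ & $z_{2c}=\lambda(e)$, and $z_0=a_e$ if the job is marked\\
$(v,3c)$ & $z_{2c-1}=-\lambda(v,e)$ and $z_{2c}=-\lambda(e)$\\
$(v,L-1)$ & $z_0=-b_v$
\end{tabular}
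\end{center}
Let $\theta=\omega Q^{-6D(2\chi+1)}$. The value of a tag is $\theta\sum_lz_lQ^{6Dl}$, and the size of a job is its nominal size plus this value. A sum of at most $L$ tags has absolute value below $\omega$, and it is zero only if every digit sums to zero. The tags of all the jobs cancel, so the total size of the regular jobs is $L\sum_vs_v$.

\paragraph{Late jobs.}
Let $W=4Q\omega/\theta$. Add $\sum_v\lfloor Ws_v\rfloor$ \emph{late} jobs of size $1$ and release date $L$. They make it expensive to process regular jobs after time $L$. All weights are $1$, and the construction takes time polynomial in $N$. Put
\[Z=\sum_{j\text{ regular}}r_j+mL+\sum_v\sum_{k=1}^{\lfloor Ws_v\rfloor}(L+k/s_v).\]

\subsection{Analysis of the reduction}
\begin{lemma}\label{yes}
If some orientation satisfies every vertex, then $\opt\le Z+2L\omega m$.
\end{lemma}
\begin{proof}
Give machine $v$ the jobs $(v,1),\dots,(v,L)$. Exchange the two jobs of an edge where necessary, so that its head has the marked one. Run the jobs in order of layers from time zero, without idle time. Each starts within $\omega$ of its nominal start, so it is released and waits at most $2\omega$. The tags on the machine cancel, so it finishes at time $L$. Then run $\lfloor Ws_v\rfloor$ late jobs on it.
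\end{proof}

For the converse, fix any schedule. For a machine $i$ of speed $s_i$, let $P_i$ be the total size of its regular jobs. Let $E_i=\sum(S_j-r_j)$ be their total waiting time, and let $o_i$ be the time spent on them after time $L$. We have $P_i-Ls_i\le2o_i$ and $\sum_i(P_i-Ls_i)=0$. Therefore
\begin{equation}\label{dev}
\sum_i|P_i-Ls_i|\le4\sum_io_i.
\end{equation}

\begin{lemma}\label{cost}
The cost of the schedule is at least $Z+\frac12\sum_iE_i+\frac W{32}\sum_io_i$.
\end{lemma}
\begin{proof}
The cost equals $Z+\sum_i(E_i+P_i/s_i-L+X_i)$, where
\[X_i=\sum_{j\text{ late, on }i}(C_j-L-W)-\sum_{k\ge1}\min\{0,k/s_i-W\}.\]
Write $o_i=o'+o''$, where $o'$ is the part inside $[L,L+W/2]$. The $k$-th late job on machine $i$, if it exists, completes no earlier than $L+k/s_i$. So every index $k$ contributes a non-negative amount to $X_i$. If $k/s_i\ge W/2$, this job completes no earlier than $L+k/s_i+o'$. There are at least $W/4$ indices with $W/2\le k/s_i\le3W/4$. Each of them contributes at least $\min\{o',W/4\}\ge o'/2$, whether or not its job exists. Hence $X_i\ge Wo'/8$.

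At least $o''/2$ regular jobs on machine $i$ complete after $L+W/2$, and each waits at least $W/4$. Hence $E_i\ge Wo''/8$. Together these bounds give $E_i/2+X_i\ge Wo_i/16$. The lemma follows from (\ref{dev}).
\end{proof}

Call machine $i$ \emph{good} if $E_i\le1/M$, $o_i<\theta$ and $|P_i-Ls_i|<\theta$.

\begin{lemma}\label{good}
For every good machine there is a vertex $v$ such that the machine runs $(v,L-1)$ and exactly one job of each edge at $v$. The edges at $v$ whose marked jobs it runs have total weight $b_v$.
\end{lemma}
\begin{proof}
Let $s$ be the speed of the machine. Regular jobs have sizes in $1\pm0.04/L$, and a job of layer $k$ starts on this machine at a time in $k-1\pm0.04/L$. So the machine has at most one job of each layer. Its total size forces exactly one of each, and they run in order of layers. They occupy all of $[0,L]$ except for at most $2\theta$. Consequently, for each of these jobs,
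\begin{equation}\label{pin}
s\cdot(\text{its nominal start})=(\text{total nominal size of the preceding jobs})+O(1/M).
\end{equation}
Note that two speeds that differ by $O(1/M)$ are equal.

Let the last job be $(v',L)$. The jobs before it have total size within less than $\theta$ of $L-1+L(s-s_{v'})$. By (\ref{pin}),
\[(s-s_{v'})\big((L-1)/s_{v'}-L\big)=O(1/M).\]
The second factor has absolute value at least $1$, so $s=s_{v'}$. The first $L-1$ sizes are multiples of $\theta$, as is $L-1$, so they sum to exactly $L-1$. Their nominal sizes are multiples of $\omega$. It follows that the nominal sizes sum to $L-1$, and that the tags cancel in every digit.

Fix a color $c$, and let $(v_1,3c-2)$, $(v_2,3c-1)$, $(v_3,3c)$ be the jobs of its three layers. Let $e_l$ be the edge of color $c$ at $v_l$. The tags give $\lambda(v_1,e_1)=\lambda(v_3,e_3)$ and $\lambda(e_2)=\lambda(e_3)$. The two jobs of $e_2$ have the same nominal data. So we may let $v_2$ denote the endpoint of $e_2$ with $\lambda(v_2,e_2)=\lambda(v_3,e_3)$.

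Now both $\mu=\mu(v_l,e_l)$ and $\eta=\psi(y(v_l))-\psi(y(e_l))$ are independent of $l$. When the three nominal sizes are added, the terms with $\eta$ cancel. Their sum is
\[q\,\psi(y(v_1))+Q\,\psi(y(v_2))+(2Q-q)\,\psi(y(v_3)),\qquad q=(3c-2)\mu-(3c-3)Q\in[Q,2Q).\]
Let $(v,L-1)$ be the job of layer $L-1$. Over all colors, these sums add up to $3\chi Q\psi(y(v))$. By Claim~\ref{behrend}, the vertices $v_1,v_2,v_3$ of every color have the column $y(v)$.

Thus the three vertices of color $c$ have the same values $u_{3c-3},\dots,u_{3c}$, and the nominal sizes telescope. Those before layer $3c-1$ sum to $u_{3c-2}(v_2)\ge1$, and the nominal start of the job in that layer is $u_{3c-2}(v_2)/s_{v_2}$. By (\ref{pin}), $s_{v_2}=s$. The same argument in layer $L-1$ gives $s_v=s$. So $v_2$ and $v$ have the same row and column, and $e_2$ is the edge of color $c$ at $v$. The last statement of the lemma is the cancellation of digit $0$.
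\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Suppose that a schedule has cost at most $Z+3L\omega m$. By Lemma~\ref{cost}, $\sum_iE_i=O(m/(QM))$ and $\sum_io_i=O(\theta m/Q)$. With (\ref{dev}), this shows that all but $O(m/Q)$ machines are good. Lemma~\ref{good} associates different vertices with different good machines. Direct an edge into such a vertex exactly when its machine runs the marked job of the edge. If both endpoints have good machines, then these machines run the two different jobs of the edge, so the rule is consistent. Orient the other edges arbitrarily. All but $O(m/Q)$ vertices are satisfied, so the formula is satisfiable.

Let $\eps=\omega/(8W^2)$. If the formula is satisfiable, then Lemma~\ref{yes} gives $\opt\le Z+2L\omega m\le8mW^2$. A $(1+\eps)$-approximate schedule then costs at most $Z+3L\omega m$. Hence such a schedule decides satisfiability.

Finally, $B^{D^2}\le1/\eps\le B^{D^2+O(D)}$. The number of speeds is at most $B^{D'}\le(1/\eps)^\alpha$, so the assumed scheme applies. Since $B^{D^2+D'}\le N\log^{O(1)}N$, we have $1/\eps\le N^{1/(1+\alpha)+O(1/D)}$. Choosing $D$ sufficiently large in terms of $\beta$ and $\zeta$ gives the running time $2^{O(N^{\beta/(1+\alpha)+\zeta})}$.
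\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Af} F. Afrati et al. Approximation schemes for minimizing average weighted completion time with release dates. FOCS, 1999.
\bibitem{Ar} S. Arora. Polynomial time approximation schemes for Euclidean traveling salesman and other geometric problems. \emph{J. ACM} 45, 1998.
\bibitem{BK} N. Bansal and J. Kulkarni. Minimizing flow-time on unrelated machines. STOC, 2015.
\bibitem{BF} J. Beck and T. Fiala. ``Integer-making'' theorems. \emph{Discrete Appl. Math.} 3, 1981.
\bibitem{Bh} F. A. Behrend. On sets of integers which contain no three terms in arithmetical progression. \emph{Proc. Natl. Acad. Sci. USA} 32, 1946.
\bibitem{Be} V. E. Bene\v{s}. \emph{Mathematical Theory of Connecting Networks and Telephone Traffic}. Academic Press, 1965.
\bibitem{CK} C. Chekuri and S. Khanna. A PTAS for minimizing weighted completion time on uniformly related machines. ICALP, 2001.
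\bibitem{CHL} L. Chen, T. Hu, J. Lian, Y. Mao and G. Zhang. Faster approximation schemes for scheduling on related machines. arXiv:2612.42845.
\bibitem{CJZ} L. Chen, K. Jansen and G. Zhang. On the optimality of exact and approximation algorithms for scheduling problems. \emph{J. Comput. Syst. Sci.} 96, 2018.
\bibitem{CTV} L. Chen, L. Tao and J. Verschae. Tight running times for minimum $\ell_q$-norm load balancing: beyond exponential dependencies on $1/\epsilon$. arXiv:2107.06261.
\bibitem{DKT} C. Daskalakis, G. Kamath and C. Tzamos. On the structure, covering, and learning of Poisson multinomial distributions. FOCS, 2015.
\bibitem{Di} I. Dinur. The PCP theorem by gap amplification. \emph{J. ACM} 54, 2007.
\bibitem{EKS} T. Ebenlendr, M. Kr\v{c}\'al and J. Sgall. Graph balancing: a special case of scheduling unrelated parallel machines. \emph{Algorithmica} 68, 2014.
\bibitem{EL} L. Epstein and A. Levin. Minimum total weighted completion time: Faster approximation schemes. arXiv:1404.1059.
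\bibitem{EL25} L. Epstein and A. Levin. An EPTAS for minimizing the total weighted completion time of jobs with release dates on uniformly related machines. MFCS, LIPIcs 345, 44:1--44:18, 2025.
\bibitem{HSSW} L. A. Hall, A. S. Schulz, D. B. Shmoys and J. Wein. Scheduling to minimize average completion time: off-line and on-line approximation algorithms. \emph{Math. Oper. Res.} 22, 1997.
\bibitem{HM} D. S. Hochbaum and W. Maass. Approximation schemes for covering and packing problems in image processing and VLSI. \emph{J. ACM} 32, 1985.
\bibitem{IPZ} R. Impagliazzo, R. Paturi and F. Zane. Which problems have strongly exponential complexity? \emph{J. Comput. Syst. Sci.} 63, 2001.
\bibitem{JKV} K. Jansen, K.-M. Klein and J. Verschae. Closing the gap for makespan scheduling via sparsification techniques. arXiv:1604.07153.
\bibitem{LRB} J. K. Lenstra, A. H. G. Rinnooy Kan and P. Brucker. Complexity of machine scheduling problems. \emph{Ann. Discrete Math.} 1, 1977.
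\bibitem{PY} C. H. Papadimitriou and M. Yannakakis. Optimization, approximation, and complexity classes. \emph{J. Comput. Syst. Sci.} 43, 1991.
\bibitem{Ro} B. Roos. Closeness of convolutions of probability measures. arXiv:0811.0622.
\bibitem{SY} R. Sitters and L. Yang. A $(2+\epsilon)$-approximation for precedence constrained single machine scheduling with release dates and total weighted completion time objective. arXiv:1706.07604.
\bibitem{SW} M. Skutella and G. J. Woeginger. A PTAS for minimizing the total weighted completion time on identical parallel machines. \emph{Math. Oper. Res.} 25, 2000.
\end{thebibliography}
\end{document}
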